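\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\from}{\colon}
\newcommand{\rest}{\upharpoonright}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
  We give a short proof of the Carroy--Miller finite basis theorems
  for Borel functions that fail to be Baire class one, or fail to be
  $\sigma$-continuous with closed witnesses. It uses a single Cantor
  scheme, and assumes neither the Hurewicz dichotomy nor the
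  Jayne--Rogers theorem.
\end{abstract}

\title[A short proof of two basis theorems]{A short proof of the basis
  theorems for functions beyond the first Baire class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

By an \emph{analytic} space we mean a continuous image of a closed
subspace of $\N^\N$. Call a function $\phi \from X \to Y$ \emph{Borel}
if preimages of open sets are Borel, \emph{Baire class one} if they are
$F_\sigma$, and \emph{$\sigma$-continuous with closed witnesses} if $X$
has a countable closed cover such that the restriction of $\phi$ to
each piece is continuous.

We say that $\phi \from X \to Y$ \emph{embeds} into $\phi' \from X' \to
Y'$ if there are closed continuous injections $\pi_X \from X \to X'$ and
$\pi_Y \from \overline{\phi(X)} \to \overline{\phi'(X')}$ satisfying
$\phi' \circ \pi_X = \pi_Y \circ \phi$. The closures are taken in $Y$
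and $Y'$, so we regard the codomain as part of a function. The
resulting quasi-order is \emph{closed continuous embeddability}. A
\emph{basis} for a class of functions is a subclass containing, for
each function in the class, a function that embeds into it. Our purpose
is to give a simpler proof of the two main results of \cite{CM20}.

\begin{introtheorem}[Carroy--Miller] \label{intro:one}
  Under closed continuous embeddability, the Borel functions between
  analytic metric spaces that are not Baire class one have a basis of
  size twenty-four.
\end{introtheorem}

\begin{introtheorem}[Carroy--Miller] \label{intro:two}
  Under closed continuous embeddability, the Borel functions between
  analytic metric spaces that are not $\sigma$-continuous with closed
  witnesses have a basis of size twenty-seven.
\end{introtheorem}

These results descend from the Jayne--Rogers theorem (see \cite[Theorem
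1]{JR}) and Solecki's two-element basis, under a weaker notion of
embedding, for the Baire-class-one functions that are not
$\sigma$-continuous with closed witnesses (see \cite[Theorem
3.1]{Sol98}, as well as \cite{CM17, CMS} for other approaches). The
proof in \cite{CM20} starts from the theorems of Hurewicz and
Jayne--Rogers, and then refines a copy of Cantor space through a long
succession of embeddings of $\N^{<\N}$ into itself. It requires separate
classifications of functions on $\N^\N$, of functions on a countable
dense set, and of Baire-class-one functions.

Our proof produces all of the relevant limits before any Cantor set is
built. We place $X$ and $Y$ in the Hilbert cube, and find a compact
space carrying three continuous functions $\xi$, $u$, and $v$ such that
$\phi \circ \xi$ equals $u$ on a comeager set and approximates $v$ on a
dense set. One Cantor scheme then makes each of these functions constant
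or injective. Closedness of the embeddings follows from compactness,
and the last three basis elements are just the case $u = v$. Besides
the Baire category theorem, we use only the usual closure properties of
analytic subsets of a Polish space $M$, and the facts that such sets are
projections of $G_\delta$ subsets of $M \times 2^\N$ and have the Baire
property (see \cite[\S14.A and Theorem 21.6]{Kec}).

In \S\ref{functions}, we describe the basis elements, which are those of
\cite{CM20}, and show how to recognize them. In \S\ref{graphs}, we give
the compactness arguments that yield $\xi$, $u$, and $v$. In
\S\ref{scheme}, we build the Cantor scheme. And in \S\ref{main}, we
deduce both theorems, obtaining the Jayne--Rogers theorem for separable
spaces as a by-product.

\section{The twenty-seven functions} \label{functions}

Set $C = 2^\N$, let $Q$ be the set of eventually zero sequences, and set
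$P = C \setminus Q$. Fix an injective enumeration $(q_n)_{n \in \N}$ of
$Q$, and define
\[
  p(q_n) = (q_n, 2^{-n}) \in C \times [0,1], \qquad T = p(Q), \qquad
  K = C \cup T,
\]
where $C$ is identified with $C \times \{0\}$. Then $K$ is compact and
$T$ is a dense set of isolated points of $K$. Let $T_* = \{\infty\} \cup
T$ be the one-point compactification of $T$.

Let $\calP$ consist of the following three functions on $P$:
\begin{itemize}
  \item the constant function into $\{\infty\}$;
  \item the inclusions into $P$ and $C$.
\end{itemize}
Let $\calQ$ consist of the following eight functions on $Q$:
\begin{itemize}
  \item the constant function into $\{\infty\}$;
  \item the inclusions into $Q$ and $C$;
  \item the function $p$, with codomain $T$, $T_*$, $P \cup T$, $Q \cup
    T$, or $K$.
\end{itemize}
Given $\alpha \from P \to A$ in $\calP$ and $\beta \from Q \to B$ in
$\calQ$, we write $\alpha \sqcup \beta$ for the induced function from
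$C$ to the topological sum $A \sqcup B$. We write $\alpha \cup p$ for
the induced function from $C$ to the subspace $A \cup T$ of $T_*$ or
$K$. Set
\[
  \calB_{24} = \{\alpha \sqcup \beta \mid \alpha \in \calP \text{ and }
  \beta \in \calQ\}, \qquad
  \calB_3 = \{\alpha \cup p \mid \alpha \in \calP\}.
\]

\begin{remark}
  The spaces $P$, $C$, $T$, and $K$ are the spaces $\N^\N$, $\N^\N_*$,
  $\N^{<\N}$, and $\N^{\le \N}_*$ of \cite{CM20}, written in binary by
  replacing each entry $i \in \N$ with $0^i1$ and a final entry $\infty$
  with $0^\infty$. A finite sequence $t$ corresponds to $p(q)$, where
  $q$ corresponds to $t$ followed by $\infty$.
\end{remark}

\begin{proposition} \label{functions:membership}
  The elements of $\calB_{24} \cup \calB_3$ are Borel functions between
  analytic metrizable spaces, and none is $\sigma$-continuous with
  closed witnesses. No element of $\calB_{24}$ is Baire class one.
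\end{proposition}

\begin{proof}
  Each function has a continuous restriction to the co-countable set
  $P$, and each codomain is a Borel subset of a compact metrizable
  space. As $P$ is comeager and has empty interior, it is not
  $F_\sigma$. It is the preimage of an open set under each element of
  $\calB_{24}$. It is also the preimage of a closed set under each
  element of $\calB_{24} \cup \calB_3$, whereas $\sigma$-continuity with
  closed witnesses implies that preimages of closed sets are $F_\sigma$.
\end{proof}

From now on, $H$ denotes the Hilbert cube, with a compatible metric $d$.
Given $Y \subseteq H$, we say that a continuous function $f \from C \to
H$ is \emph{$Y$-canonical} if it is constant or injective, and
$f^{-1}(Y) \in \{\emptyset, P, Q, C\}$. A \emph{perturbation} of $f$ is
an injection $g \from Q \to H \setminus f(C)$ such that $d(f(q_n),
g(q_n)) \to 0$.

\begin{proposition} \label{functions:recognition}
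  Suppose that $Y \subseteq H$, $\psi \from C \to Y$, the functions $u,
  v \from C \to H$ are $Y$-canonical, $\psi \rest P = u \rest P$, and
  $\psi \rest Q$ is either $v \rest Q$ or a perturbation of $v$.
  \begin{enumerate}
    \item If $u(C)$ is disjoint from $v(C) \cup \psi(Q)$, then an
      element of $\calB_{24}$ embeds into $\psi$.
    \item If $u = v$ and $\psi \rest Q$ is a perturbation of $v$, then
      an element of $\calB_3$ embeds into $\psi$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  It is enough to write $\psi = j \circ \theta$, where $j$ is a
  continuous injection of a compact space into $H$, and $\theta$ is an
  element of the relevant family with codomain $j^{-1}(Y)$. Indeed, $j$
  then restricts to a closed continuous injection of $j^{-1}(Y)$ into
  $Y$. As $\theta$ has dense range, this restriction takes values in the
  closure of $\psi(C)$ in $Y$, so together with the identity on $C$, it
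  embeds $\theta$ into $\psi$.

  If $v$ is injective, then set $j_Q = v$. If $v$ is constant, then let
  $j_Q$ be the function on $\{\infty\}$ with the same value. When $\psi
  \rest Q$ is a perturbation of $v$, extend $j_Q$ to $K$ or $T_*$,
  respectively, by setting $j_Q(p(q)) = \psi(q)$. This extension is
  injective, and it is continuous since $d(v(q_n), \psi(q_n)) \to 0$. In
  all cases, $j_Q$ has range $v(C) \cup \psi(Q)$. As $v$ is
  $Y$-canonical and $\psi(Q) \subseteq Y$, the possibilities are as
  follows.
  \[
    \begin{array}{llll}
      \psi \rest Q & v & \text{domain of } j_Q & j_Q^{-1}(Y) \\[2pt]
      \hline
      v \rest Q & \text{constant} & \{\infty\} & \{\infty\} \\
      v \rest Q & \text{injective} & C & Q,\ C \\
      \text{perturbation} & \text{constant} & T_* & T,\ T_* \\
      \text{perturbation} & \text{injective} & K
        & T,\ P \cup T,\ Q \cup T,\ K
    \end{array}
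  \]
  Thus $\psi \rest Q = j_Q \circ \beta$ for some $\beta \in \calQ$ with
  codomain $j_Q^{-1}(Y)$.

  Likewise, set $j_P = u$ if $u$ is injective, and otherwise let $j_P$
  be the function on $\{\infty\}$ with the same value as $u$. Since
  $u(P) \subseteq Y$, the set $j_P^{-1}(Y)$ is $P$, $C$, or
  $\{\infty\}$. Thus $\psi \rest P = j_P \circ \alpha$ for some $\alpha
  \in \calP$ with codomain $j_P^{-1}(Y)$.

  In case (1), the ranges of $j_P$ and $j_Q$ are disjoint, so we can
  take $j = j_P \sqcup j_Q$ and $\theta = \alpha \sqcup \beta$. In case
  (2), $j_Q$ extends $j_P$ and $j_Q^{-1}(Y) = j_P^{-1}(Y) \cup T$, so we
  can take $j = j_Q$ and $\theta = \alpha \cup p$.
\end{proof}

\section{Compactifications of graphs} \label{graphs}

Here we first relate both properties of functions to the separation of
two subsets of $H \times H$. Given $X \subseteq H$, $\phi \from X \to
H$, and $\epsilon \ge 0$, set
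\[
  B_\epsilon(\phi) = \{(x, y) \in X \times H \mid d(\phi(x), y) >
  \epsilon\}.
\]
We say that $\phi$ is \emph{$\epsilon$-tame} if some $\sigma$-compact
subset of $H \times H$ contains $\graph(\phi)$ and is disjoint from
$B_\epsilon(\phi)$. The next observation adapts familiar criteria in
terms of $F_\sigma$ graphs and countable closed covers (compare
\cite{Kir} and \cite[Proposition 1.1]{CM17}).

\begin{proposition} \label{graphs:tame}
  Suppose that $X \subseteq H$ and $\phi \from X \to H$.
  \begin{enumerate}
    \item If $\phi$ is $\epsilon$-tame for all $\epsilon > 0$, then it
      is Baire class one.
    \item If $\phi$ is $0$-tame, then it is $\sigma$-continuous with
      closed witnesses.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\proj$ denote projection onto the first coordinate. For (1), fix
  sets $L_n$ witnessing that $\phi$ is $2^{-n}$-tame. Given an open set
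  $V \subsetneq H$, put $V_n = \{y \in H \mid d(y, H \setminus V) >
  2^{-n}\}$. Then
  \[
    \textstyle
    \phi^{-1}(V) = X \cap \bigcup_{n \in \N} \proj(L_n \cap (H \times
    V_n)),
  \]
  and the union on the right is $\sigma$-compact.

  For (2), cover $\graph(\phi)$ by compact sets $L_n$ disjoint from
  $B_0(\phi)$. The sets $X_n = X \cap \proj(L_n)$ form a closed cover of
  $X$. If $F \subseteq H$ is closed, then $X_n \cap \phi^{-1}(F) = X
  \cap \proj(L_n \cap (H \times F))$ is closed in $X$, so $\phi \rest
  X_n$ is continuous.
\end{proof}

We next recall the kernel argument common to proofs of Hurewicz-type
theorems (compare \cite{KLW, Sol94}).

\begin{proposition} \label{graphs:kernel}
  Suppose that $M$ is a compact metric space, $A \subseteq M$ is
  analytic, and $B \subseteq M$ meets every $\sigma$-compact set
  containing $A$. Then there are a non-empty compact metric space $Z$
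  and a continuous function $g \from Z \to M$ for which $g^{-1}(A)$ is
  comeager and $g^{-1}(B)$ is dense.
\end{proposition}

\begin{proof}
  Fix a $G_\delta$ set $W \subseteq M \times C$ whose projection is $A$.
  Call a subset of $M \times C$ \emph{small} if it is contained in a
  $\sigma$-compact set disjoint from $B \times C$. The small sets form a
  $\sigma$-ideal, and $W$ is not small. Let $O$ be the union of the open
  sets $U$ for which $U \cap W$ is small. By second countability, $O
  \cap W$ is small, so $W \setminus O$ is a non-empty $G_\delta$ set.
  Let $Z$ be its closure and $g \from Z \to M$ the projection. Then $Z
  \cap O = \emptyset$, and $g^{-1}(A) \supseteq W \setminus O$ is
  comeager in $Z$.

  Suppose that $U$ is open and $U \cap Z$ is disjoint from $B \times C$.
  Being $\sigma$-compact, $U \cap Z$ is small, hence so is $U \cap W
  \subseteq (U \cap Z) \cup (O \cap W)$. Then $U \subseteq O$, so $U
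  \cap Z = \emptyset$. It follows that $g^{-1}(B)$ is dense.
\end{proof}

Given $v \from Z \to H$, a set $D \subseteq Z$, and $w \from D \to H$,
we say that $w$ \emph{approximates} $v$ if the set
\[
  D_\delta = \{z \in D \mid d(v(z), w(z)) < \delta\}
\]
is dense in $Z$ for all $\delta > 0$. After a change of space, every
densely defined function approximates a continuous one. The device
behind this fact is the classical passage to an irreducible map (see
\cite{Gle}), or equivalently, to a minimal usco map (see \cite{HH}).

\begin{proposition} \label{graphs:minimal}
  Suppose that $Z$ is a compact metric space, $D \subseteq Z$ is dense,
  and $w \from D \to H$. Then there are a compact metric space $Z'$ and
  a continuous surjection $\rho \from Z' \to Z$ such that:
  \begin{enumerate}
    \item Preimages under $\rho$ of dense sets are dense, and those of
      comeager sets are comeager.
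    \item The function $w \circ \rho \from \rho^{-1}(D) \to H$
      approximates a continuous function $v \from Z' \to H$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The closure of $\graph(w)$ in $Z \times H$ projects onto $Z$. By
  compactness and Zorn's lemma, it has a minimal closed subset $Z'$ that
  still does so. Let $\rho$ and $v$ be the coordinate projections on
  $Z'$. If $U \subseteq Z'$ is non-empty and open, then the open set
  $U^* = Z \setminus \rho(Z' \setminus U)$ is non-empty by minimality,
  and $\rho^{-1}(U^*) \subseteq U$. So preimages of dense sets are
  dense. Applying this to dense open sets gives the rest of (1).

  For (2), suppose that $\delta > 0$ and $U \subseteq Z'$ is non-empty
  and open. By shrinking $U$, we can assume that $\diam v(U) < \delta /
  2$. Fix $(z, y) \in \rho^{-1}(U^*)$. As this point is in the closure
  of $\graph(w)$, there exists $z' \in D \cap U^*$ with $d(y, w(z')) <
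  \delta / 2$. Fix $y'$ with $(z', y') \in Z'$. Both $(z, y)$ and $(z',
  y')$ are in $U$, so $d(y', w(z')) < \delta$. That is, $v$ and $w \circ
  \rho$ are within $\delta$ of one another at the point $(z', y')$ of
  $U$.
\end{proof}

\section{A Cantor scheme} \label{scheme}

Here we carry out the only recursive construction of the paper. It is a
scheme of the sort used to prove Hurewicz's theorem (see \cite{Hur}), in
which each chosen point is kept along the leftmost branch above it. We
add the requirement that new points have new values. The preliminary
reductions play the role of the density and category arguments of
\cite[\S2]{CM20}.

\begin{proposition} \label{scheme:main}
  Suppose that $Z$ is a non-empty Polish space, $G \subseteq Z$ is
  comeager, $\calS$ is a finite family of subsets of $Z$ with the Baire
  property, $\calF$ is a finite family of continuous functions from $Z$
  to $H$, $D \subseteq Z$, and $w \from D \to H$ approximates $v \in
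  \calF$. Then there is a continuous function $e \from C \to Z$ such
  that:
  \begin{enumerate}
    \item $e(P) \subseteq G$ and $e(Q) \subseteq D$.
    \item $e^{-1}(S) \in \{\emptyset, P, Q, C\}$ for all $S \in \calS$.
    \item $f \circ e$ is constant or injective for all $f \in \calF$.
    \item $w \circ (e \rest Q)$ is $(v \circ e) \rest Q$ or a
      perturbation of $v \circ e$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We are free to restrict everything to a non-empty open subset of $Z$,
  and to shrink $G$ and $D$ as long as $G$ remains comeager and $w$
  still approximates $v$. Finitely many such steps ensure that:
  \begin{enumerate}
    \item[(a)] Each $f \in \calF$ is constant or \emph{nowhere
      constant}, meaning that its fibers have empty interior.
    \item[(b)] Each $S \in \calS$ contains or is disjoint from $G$.
    \item[(c)] Each $S \in \calS \cup \{\{z \in D \mid v(z) = w(z)\}\}$
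      contains or is disjoint from $D$.
  \end{enumerate}
  For (a), pass to a non-empty open set on which $f$ is constant, if
  there is one. For (b), pass to a non-empty open set in which $S$ is
  meager or comeager, and shrink $G$. For (c), replace $D$ with $D \cap
  S$ if $D_\delta \cap S$ is dense for all $\delta > 0$. Otherwise, pass
  to a non-empty open set $U$ disjoint from some $D_\delta \cap S$, and
  replace $D$ with $D_\delta \cap U$. None of these steps undoes an
  earlier one.

  Now (2) will follow from (1). Moreover, either $v$ and $w$ agree on
  $D$, or they differ at every point of $D$, in which case we say that
  $w$ \emph{avoids} $v$. Let $\calF'$ be the set of nowhere constant
  elements of $\calF$.

  \begin{lemma} \label{scheme:new}
    Suppose that $\delta > 0$, $E \subseteq H$ is finite, and $U
    \subseteq Z$ is non-empty and open. Then there exists $z \in
    D_\delta \cap U$ such that $f(z) \notin E$ for all $f \in \calF'$,
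    and $w(z) \notin E$ if $w$ avoids $v$.
  \end{lemma}

  \begin{proof}
    Fix $a \in U$ outside of the closed nowhere dense set $\bigcup_{f
    \in \calF'} f^{-1}(E)$, as well as points $a_k \in D_{2^{-k}}$
    converging to $a$. Then $w(a_k) \to v(a)$. If $v \in \calF'$, then
    $v(a) \notin E$. If $v$ is constant and $w$ avoids $v$, then no
    $w(a_k)$ equals $v(a)$. In both cases, $w(a_k) \notin E$ for all but
    finitely many $k$. So $z = a_k$ is as desired for all large $k$.
  \end{proof}

  Fix a compatible complete metric on $Z$ and a decreasing sequence of
  dense open sets $G_n \subseteq Z$ whose intersection is contained in
  $G$. Starting from any $z_\emptyset \in D$ and $U_\emptyset = Z$, we
  will find points $z_s \in D$ and open neighborhoods $U_s$ of $z_s$,
  for $s \in 2^{<\N}$, such that the following hold for all $n \in \N$,
  $s \in 2^n$, and $i < 2$:
  \begin{enumerate}
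    \item[(i)] $\overline{U_{si}} \subseteq U_s$ and $\diam U_{si} \le
      2^{-n}$.
    \item[(ii)] $z_{s0} = z_s$, $z_{s1} \in D_{2^{-n}}$, and $U_{s1}
      \subseteq G_n$.
    \item[(iii)] $f(U_{s0}) \cap f(U_{s1}) = \emptyset$ for all $f \in
      \calF'$.
    \item[(iv)] If $w$ avoids $v$ and $r, t \in 2^{n+1}$, then $w(z_r)
      \notin v(U_t)$, and $w(z_r) \neq w(z_t)$ unless $r = t$.
  \end{enumerate}
  Given level $n$, set $z_{s0} = z_s$ for all $s \in 2^n$. Use Lemma
  \ref{scheme:new} to choose the points $z_{s1} \in D_{2^{-n}} \cap U_s
  \cap G_n$ one at a time, always letting $E$ be the set of values of
  the functions in $\calF \cup \{w\}$ at all previously chosen points.
  Then each $f \in \calF'$ takes distinct values at the points of level
  $n + 1$. If $w$ avoids $v$, then so does $w$, and moreover $w(z_r)
  \neq v(z_t)$ for all $r, t \in 2^{n+1}$. This last inequality is
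  immediate if $r = t$ or $v$ is constant. Otherwise, it holds because
  both $v$ and $w$ took values outside of $E$ at whichever of $z_r$ and
  $z_t$ was chosen later. As the functions in $\calF$ are continuous,
  sufficiently small neighborhoods of the points of level $n + 1$
  satisfy (i)--(iv).

  By (i), there is a continuous function $e \from C \to Z$ given by
  $\{e(c)\} = \bigcap_{n \in \N} U_{c \rest n}$. By (ii), if $c \in P$,
  then $e(c) \in G_n$ for infinitely many $n$, and if $q \in Q$, then
  $e(q) = z_{q \rest n}$ for all large $n$. This gives (1), while (a)
  and (iii) give (3). Condition (4) is clear if $v$ and $w$ agree on
  $D$. If $w$ avoids $v$, then (iv) ensures that $w \circ (e \rest Q)$
  is an injection into $H \setminus v(e(C))$. And (ii) ensures that
  $e(q) \in D_{2^{-n}}$ whenever the last non-zero entry of $q$ is
  $q(n)$, so $d(v(e(q_k)), w(e(q_k))) \to 0$.
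\end{proof}

\section{Borel functions between analytic metric spaces} \label{main}

Together with Proposition \ref{functions:membership}, the following
shows that $\calB_{24}$ and $\calB_{24} \cup \calB_3$ are bases as in
Theorems \ref{intro:one} and \ref{intro:two}.

\begin{theorem} \label{main:basis}
  Suppose that $\phi \from X \to Y$ is a Borel function between analytic
  metric spaces.
  \begin{enumerate}
    \item If $\phi$ is not Baire class one, then an element of
      $\calB_{24}$ embeds into $\phi$.
    \item If $\phi$ is not $\sigma$-continuous with closed witnesses,
      then an element of $\calB_{24} \cup \calB_3$ embeds into $\phi$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We prove both statements at once. As $X$ and $Y$ are separable and
  metrizable, we can regard them as subspaces of $H$. By Proposition
  \ref{graphs:tame}, there exists $\epsilon \ge 0$ for which $\phi$ is
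  not $\epsilon$-tame, and we can take $\epsilon > 0$ in case (1).

  The graph of $\phi$ is Borel in $X \times H$, and therefore analytic.
  Applying Proposition \ref{graphs:kernel} to $\graph(\phi)$ and
  $B_\epsilon(\phi)$, we obtain a non-empty compact metric space $Z$,
  continuous functions $\xi, u \from Z \to H$, a comeager set $G
  \subseteq Z$, and a dense set $D \subseteq Z$ such that $\xi(G \cup D)
  \subseteq X$ and
  \begin{equation} \tag{$*$}
    \phi(\xi(z)) = u(z) \text{ for } z \in G, \qquad
    d(\phi(\xi(z)), u(z)) > \epsilon \text{ for } z \in D.
  \end{equation}
  Set $w = \phi \circ (\xi \rest D)$. By pulling everything back through
  the surjection given by Proposition \ref{graphs:minimal}, we can
  assume that $w$ approximates a continuous function $v \from Z \to H$.

  If $u = v$, then $(*)$ forces $\epsilon = 0$, so this does not occur
  in case (1). If $u \neq v$, then fix $a \in Z$ and $\delta > 0$ with
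  $d(u(a), v(a)) = 3\delta$. Let $U$ be the set of $z \in Z$ for which
  $d(u(z), u(a)) < \delta$ and $d(v(z), v(a)) < \delta$. By replacing
  $Z$, $G$, and $D$ with $U$, $G \cap U$, and $D_\delta \cap U$, we can
  assume in this case that
  \begin{equation} \tag{$**$}
    u(Z) \cap (v(Z) \cup w(D)) = \emptyset.
  \end{equation}

  As $Y$ is analytic, the sets in $\calS = \{u^{-1}(Y), v^{-1}(Y)\}$
  have the Baire property. Let $e \from C \to Z$ be the function given
  by Proposition \ref{scheme:main} for $\calS$ and $\calF = \{\xi, u,
  v\}$. Then $\pi = \xi \circ e$ maps $C$ into $X$. If $\pi$ were
  constant with value $x$, then $u \circ e$ would have value $\phi(x)$
  on $P$, and by continuity also on $Q$, contradicting $(*)$. So $\pi$
  is injective, and closed by compactness. Together with the inclusion
  of $\overline{\phi(\pi(C))}$ into $\overline{\phi(X)}$, it embeds the
  function $\psi = \phi \circ \pi \from C \to Y$ into $\phi$.

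  The functions $u \circ e$ and $v \circ e$ are $Y$-canonical, $\psi$
  agrees with $u \circ e$ on $P$, and $\psi \rest Q = w \circ (e \rest
  Q)$ is $(v \circ e) \rest Q$ or a perturbation of $v \circ e$. If $u
  \neq v$, then $(**)$ and Proposition \ref{functions:recognition}(1)
  yield an element of $\calB_{24}$ that embeds into $\psi$. If $u = v$,
  then $(*)$ ensures that $\psi \rest Q \neq (v \circ e) \rest Q$, so
  Proposition \ref{functions:recognition}(2) yields an element of
  $\calB_3$ that embeds into $\psi$. In either case, this element
  embeds into $\phi$.
\end{proof}

\begin{remark}
  If $\theta$ embeds into $\phi$, then the preimage of each open set
  under $\theta$ is a continuous preimage of the preimage of an open set
  under $\phi$. The set $Q$ is not $G_\delta$, and is the preimage of an
  open set under each element of $\calB_{24} \cup \calB_3$. So Theorem
  \ref{main:basis}(2), with $Y = H$, gives the non-trivial direction of
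  the Jayne--Rogers theorem: every $G_\delta$-measurable function from
  an analytic metric space to a separable metric space is
  $\sigma$-continuous with closed witnesses.
\end{remark}

\begin{remark}
  The proof also recovers the result of \cite[\S4]{CM20}, in which $Y$
  need only be separable: if $\phi$ is Baire class one but not
  $\sigma$-continuous with closed witnesses, then an element of
  $\calB_3$ embeds into $\phi$. Indeed, $u$ and $v$ were obtained
  without reference to $Y$. If they were distinct, then the argument
  with $H$ in place of $Y$ would embed an element of $\calB_{24}$ into a
  Baire-class-one function, which is impossible. So $u = v$, and the
  only set in $\calS$ contains $G$. It therefore has the Baire property,
  which was the sole purpose of the analyticity of $Y$.
\end{remark}

\end{document}
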